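\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{$E_0$--Semigroups for Continuous Product Systems:\\ Arbitrary $C^*$--Algebras and the Exact Class of Monoids}
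\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $P$ be a submonoid with nonempty interior of a locally compact group. We prove that all full continuous product systems over $P$, of correspondences over \emph{arbitrary} $C^*$--algebras, come from strictly continuous $E_0$--semigroups if and only if $P$ is an Ore monoid with a cofinal sequence. For product systems of separable Hilbert spaces we settle the measurable Ore case and the case of right-angled Artin monoids.
\end{abstract}

\section{Introduction}

Arveson \cite{Arv89} attached to each $E_0$--semigroup on $\sB(H)$ a product system of Hilbert spaces, and he proved in \cite{Arv90} that all product systems over the half-line occur. Other proofs are due to Liebscher \cite{Lie09}, Skeide \cite{Ske06} and Arveson \cite{Arv06}. This existence theorem has since been extended in two directions.

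One direction replaces $\C$ by a $C^*$--algebra $\cB$. Skeide \cite{Ske07} showed that, for unital $\cB$, a continuous product system of correspondences over $\R_+$ belongs to a strictly continuous $E_0$--semigroup on the adjointable operators of a Hilbert $\cB$--module. In \cite{Ske09b} he did the same for full systems over $\sigma$--unital $\cB$. What that proof needs is that some multiple of a member of the system contains $\cB$ as a direct summand.

The other direction replaces $\R_+$ by a semigroup $P$. For Hilbert spaces, Murugan and Sundar \cite{MS17a,MS17b} treated finitely generated subsemigroups of $\mathbb Z^d$ and closed convex cones. Sundar \cite{Sun24} treated Borel subsemigroups with nonempty interior of second countable locally compact groups, provided the group is abelian, or the group is discrete and $P$ is normal, or $P$ is Ore and has an order unit. He also found counterexamples over cancellative semigroups that embed in no group. Hossain and Sundar \cite{HS25} proved existence for countably generated correspondences over separable $\cB$ and countable discrete Ore semigroups with an order unit. They left the non-Ore case open, and they pointed to the problem of determining the semigroups for which the existence theorem and its module version hold.

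We solve this problem for modules, among all submonoids $P$ with nonempty interior of locally compact groups. By Theorem \ref{main}, the existence theorem holds over $P$ for all $C^*$--algebras if and only if $P$ contains a sequence $(a_n)$ such that
\[
\text{for every }p\in P,\qquad a_n\in Pp\quad\text{for all large }n.
\]
In a $\sigma$--compact group this is just the Ore condition. No unit, countability hypothesis or order unit is required. The positive half (Section \ref{constr}) is new even for $P=\R_+$ and for $P=\N_0$. The negative half (Section \ref{nec}) gives a counterexample over \emph{every} other $P$. In Section \ref{hilb} we turn to separable Hilbert spaces. We remove the order unit from Sundar's theorem, and we answer the question of \cite{HS25} on the non-Ore case in the negative, already for finite-dimensional Hilbert spaces.

\section{The product system of an $E_0$--semigroup}\label{alg}

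Throughout, $G$ is a locally compact Hausdorff group with neutral element $e$, and $P\subset G$ is a submonoid with nonempty interior $\Omega$. It carries the relative topology and need not be closed. Note that $P\Omega P\subset\Omega$. Every submonoid of a discrete group is an example.

The $C^*$--algebra $\cB$ is arbitrary. Left actions on correspondences are nondegenerate. A Hilbert $\cB$--module is \hl{full} if its inner products are total in $\cB$. An \hl{isometry} is a module map that preserves inner products; it need not be adjointable.

A \hl{product system} $E^\odot=(E_p)_{p\in P}$ consists of correspondences over $\cB$ with $E_e=\cB$ and bilinear unitaries $E_p\odot E_q\to E_{pq}$, $x_p\odot y_q\mapsto x_py_q$. This product must be associative and must reduce to the module operations for $p=e$ or $q=e$; see \cite{BS00}. The system is \hl{full} if all $E_p$ are full. Following \cite{Ske07}, a \hl{left dilation} of $E^\odot$ is a full Hilbert $\cB$--module $E$ with unitaries $v_p\colon E\odot E_p\to E$, $x\odot y_p\mapsto xy_p$, such that $(xy_p)z_q=x(y_pz_q)$ and $v_e$ is the canonical map.

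An \hl{$E_0$--semigroup} on the algebra $\sB^a(E)$ of adjointable operators is a family $(\vt_p)_{p\in P}$ of unital endomorphisms such that $\vt_e=\id$, $\vt_q\circ\vt_p=\vt_{pq}$, and each $\vt_p(\sK(E))$ acts nondegenerately on $E$. Observe the order of the indices. Every left dilation defines an $E_0$--semigroup $\vt^v$ by
\[
\vt^v_p(a):=v_p(a\odot\id_p)v_p^*,\qquad\text{that is,}\qquad\vt^v_p(a)(xy_p)=(ax)y_p.
\]

Conversely, let $\vt$ be an $E_0$--semigroup on $\sB^a(E)$ with $E$ full. We recall its product system from \cite{MSS06,Ske09a}. The member $E_p^\vt:=E^*\odot_pE$ is the tensor product over $\sK(E)$, which acts on the second factor through $\vt_p$. Inner product and product are
\[
\AB{x^*\odot_py,x'^*\odot_py'}=\AB{y,\vt_p(xx'^*)y'},\qquad
(x^*\odot_py)(x'^*\odot_qy')=x^*\odot_{pq}\vt_q(yx'^*)y'.
\]
The formula $z(x^*\odot_py):=\vt_p(zx^*)y$ defines a left dilation that induces $\vt$. In particular, this system is full.

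If $\vt=\vt^v$ for a left dilation of some $E^\odot$, then $v_p$ identifies $E^\vt_p$ with $E^*\odot E\odot E_p=E_p$. The resulting bilinear unitaries
\begin{equation}\label{kappa}
\kappa_p\colon E_p^\vt\longrightarrow E_p,\qquad x^*\odot_p(zy_p)\longmapsto\AB{x,z}y_p
\end{equation}
respect products, as one reads off from the formulas above. So a product system comes from an $E_0$--semigroup precisely when it has a left dilation.

\section{Continuous product systems}\label{cont}

Let $(F_t)_{t\in T}$ be Hilbert $\cB$--modules over a Hausdorff space $T$. Let $\Gamma_0$ be a set of sections whose values are total in each $F_t$, and such that $t\mapsto\AB{x_t,y_t}$ is norm continuous for all $x,y\in\Gamma_0$. Then $\Gamma_0$ \hl{generates a continuous field}, in the following sense. Given a continuous map $\tau\colon S\to T$, we call $s\mapsto y_s\in F_{\tau(s)}$ \hl{continuous} if for all $s_0\in S$ and $\ve>0$ there is $x$ in the span of $\Gamma_0$ with $\norm{y_s-x_{\tau(s)}}<\ve$ near $s_0$. We use the following standard facts; compare \cite[10.1, 10.2]{Dix77}.
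\begin{enumerate}
\item[(F1)] Continuous maps along $\tau$ have continuous inner products. They are stable under sums, under multiplication by $\cB$ and by continuous functions, and under local uniform approximation.
\item[(F2)] Through every element of every $F_t$ there passes a continuous section.
\item[(F3)] Every fibrewise total set of continuous sections generates the same field as $\Gamma_0$. (An approximation that is good at one point is good nearby, by (F1).)
\end{enumerate}

\begin{defi}
A \hl{continuous product system} is a product system that is a continuous field over $P$, such that $(p,q)\mapsto x_py_q\in E_{pq}$ is continuous for all continuous sections $x,y$.
\end{defi}

Since $\norm{x_py_q}\le\norm{x_p}\,\norm{y_q}$, it is enough to check this on generating sections. For the same reason, the product of any two continuous maps into the system is continuous.

\begin{rem}
The definition in \cite{Ske07,Ske09b} asks in addition that all $E_p$ sit isometrically in one Hilbert module $\widehat E$, and that the continuous sections are those which are continuous as functions into $\widehat E$. We call such systems \hl{embedded}. Our existence theorem does not need an embedding, while our counterexamples have one. So the results hold for either definition.
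\end{rem}

An $E_0$--semigroup $\vt$ is \hl{strictly continuous} if $p\mapsto\vt_p(a)x$ is continuous for all $a\in\sB^a(E)$ and $x\in E$. In this case the sections $p\mapsto x^*\odot_py$ have continuous inner products and, by the formula for the product, continuous products. They generate \hl{the continuous product system of $\vt$}. If $E$ has a unit vector $\xi$, then $x^*\odot_py\mapsto\vt_p(\xi x^*)y$ identifies $E^\vt_p$ with $\vt_p(\xi\xi^*)E\subset E$. By (F3), our structure is then the one used in \cite{Ske07}.

A left dilation of a continuous product system is \hl{continuous} if $p\mapsto xy_p$ is continuous for all $x\in E$ and all continuous sections $y$. The next proposition extends the final steps in \cite{Ske07,Ske09b}.

\begin{prop}\label{contprop}
If $v$ is a continuous left dilation of $E^\odot$, then $\vt^v$ is strictly continuous, and \eqref{kappa} is an isomorphism of continuous product systems.
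\end{prop}

\begin{proof}
Fix $z\in E$, $p_0\in P$ and $\ve>0$. As $v_{p_0}$ is surjective, there are finitely many $x^i\in E$ and continuous sections $y^i$ such that $\norm{z-\sum_ix^iy^i_p}<\ve$ at $p=p_0$, and therefore near $p_0$. For such $p$, and for $a\in\sB^a(E)$ and $x\in E$,
\[
\Bigl\|\vt^v_p(a)z-\sum_i(ax^i)y^i_p\Bigr\|\le\ve\norm a,\qquad
\Bigl\|\kappa_p(x^*\odot_pz)-\sum_i\AB{x,x^i}y^i_p\Bigr\|\le\ve\norm x.
\]
Both sums are continuous in $p$. Hence $\vt^v$ is strictly continuous, and $\kappa$ takes generating sections to continuous sections. By (F3), $\kappa$ identifies the two fields.
\end{proof}

\section{The construction}\label{constr}

We call $P$ \hl{Ore} if $Pp\cap Pq\ne\emptyset$ for all $p,q\in P$. A sequence $(a_n)_{n\in\N_0}$ in $P$ is \hl{cofinal} if $a_{n+1}\in Pa_n$ for all $n$ and every $Pp$ contains some $a_n$. Up to passing to a subsequence, this is the condition in the introduction. It implies that $P$ is Ore. The powers of an order unit form a cofinal sequence.

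If $P$ is Ore, then $P^{-1}P$ is a group, since $rp=sq$ gives $pq^{-1}=r^{-1}s$. It contains $\Omega$, so it is open and closed in $G$. \emph{Whenever $P$ is Ore, we replace $G$ by $P^{-1}P$.}

\begin{lem}\label{coflem}
Let $P$ be Ore.
\begin{enumerate}
\item If $(a_n)$ is cofinal, then the open sets $U_n:=a_n^{-1}\Omega$ increase to $G$, and $U_nP\subset U_n$.
\item If $P^{-1}\subset CP$ for a $\sigma$--compact set $C\subset G$, then $P$ has a cofinal sequence. In particular, this is so if $G$ is $\sigma$--compact.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in G$ and $\omega\in\Omega$ write $g\omega^{-1}=p^{-1}q$. Then $g\in p^{-1}\Omega$, so the sets $p^{-1}\Omega$ cover $G$. Moreover, $a\in Pp$ implies $p^{-1}\Omega\subset a^{-1}\Omega$. This gives 1. For 2, cover $C$ by countably many sets $p_n^{-1}\Omega$. These also cover $CP\supset P^{-1}$, so for each $p\in P$ some $p_n$ lies in $\Omega p$. Put $a_0:=p_0$ and choose $a_{n+1}\in Pa_n\cap Pp_{n+1}$.
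\end{proof}

\begin{rem}
The constructions in \cite{Ske06,Arv06,Ske07,Ske09b} first dilate a discrete subsystem, by means of one unit vector or a substitute for it, and then integrate over one period. Sundar \cite{Sun24} turned this into an induction from a cofinal subsemigroup, and he used unit vectors along a cofinal sequence in an ultraproduct argument for discrete $P$. Inductive limits over Ore monoids, indexed by the enveloping group, also underlie \cite{AM15}.

We keep the inductive limit and the integral, but we integrate over all of $G$. Then nothing has to repeat periodically, and no subsystem has to be dilated first. We may even change the module at every step of the limit, and this is what makes unit vectors unnecessary.
\end{rem}

Call a Hilbert $\cB$--module \hl{diagonal} if it is a direct sum, of any size, of right ideals of the form $\overline{b\cB}$. The first half of the next proof is an argument familiar from Brown's stabilization theorem; see \cite{Bro77} and \cite[Chapter 7]{Lan95}.

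\begin{lem}\label{diaglem}
For every diagonal module $X$ and every full correspondence $F$ over $\cB$, there are a diagonal module $Y$ and an isometry $X\to Y\odot F$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of finite sums of elements $\AB{z,z}$, $z\in F$. It satisfies $k^*\Sigma k\subset\Sigma$ for $k$ in the unitalization of $\cB$. Given $x_1,\dots,x_m\in F$ and $\delta>0$, put $h:=\sum_i\AB{x_i,x_i}$ and $u:=h(\delta+h)^{-1}$. Then $u\in\Sigma$, $0\le u\le1$, and
\[
\norm{x_i(1-u)}^2\le\norm{(1-u)h(1-u)}\le\delta/4.
\]
So $(1-u)\sum_i\AB{x_i,y_i}\to0$ as $\delta\to0$, for any $y_i\in F$. As $F$ is full, for every $d\in\cB$ we can make $(1-u)d$ as small as we like. Apply this to $d=r^{1/2}$ with $r\ge0$. Then $r^{1/2}ur^{1/2}\in\Sigma$, and the remainder $r-r^{1/2}ur^{1/2}$ is positive and arbitrarily small. By iteration, every $r\ge0$ is a norm convergent series $\sum_{j\in\N}\AB{z_j,z_j}$.

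It suffices to prove the lemma for $X=\overline{b\cB}$. Write $b^*b=\sum_j\AB{z_j,z_j}$. By Cohen's factorization theorem, $z_j=b_jz_j'$ with $b_j\in\cB$ and $z'_j\in F$. Put $Y:=\bigoplus_j\overline{b_j\cB}$. The element $z:=(b_j\odot z_j')_j$ of $Y\odot F$ has $\AB{z,z}=b^*b$. So $bc\mapsto zc$ extends to an isometry.
\end{proof}

For the rest of this section, $E^\odot$ is a full continuous product system and $(a_n)$ is a cofinal sequence, say $a_{n+1}=q_na_n$. Start with the full diagonal module $X_0:=\bigoplus_{b\in\cB}\overline{b\cB}$. Lemma \ref{diaglem} gives, recursively, diagonal modules $X_n$ and isometries
\[
w_n\colon X_n\longrightarrow X_{n+1}\odot E_{q_n}.
\]
For $g\in U_n$ put $F^n_g:=X_n\odot E_{a_ng}$. We have isometries
\begin{equation}\label{ind}
F_g^n\xrightarrow{\ w_n\odot\id\ }X_{n+1}\odot E_{q_n}\odot E_{a_ng}\cong X_{n+1}\odot E_{a_{n+1}g}=F_g^{n+1}.
\end{equation}
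Every $g\in G$ lies in $U_n$ for all large $n$. Let $F_g$ be the completed inductive limit of the $F_g^n$, which we regard as submodules of $F_g$.

The product of $E^\odot$ defines unitaries $F^n_g\odot E_p\to F^n_{gp}$. By associativity they are compatible with \eqref{ind}. So they define an isometry
\begin{equation}\label{fib}
F_g\odot E_p\longrightarrow F_{gp},\qquad x\odot y_p\longmapsto xy_p.
\end{equation}
Its range contains $F^n_{gp}$ for all large $n$, so it is unitary. These unitaries iterate associatively, and for $p=e$ they are the canonical ones.

Let $x\in X_n$, and let $U_n\ni g\mapsto y_g\in E_{a_ng}$ be continuous with compact support in $U_n$. We say that $g\mapsto x\odot y_g\in F_g$, extended by $0$ to $G$, is a \hl{section of level $n$}.

\begin{prop}\label{fieldprop}
The sections of all levels generate a continuous field $F=(F_g)_{g\in G}$. For continuous sections $f$ of $F$ and $z$ of $E^\odot$, the map $(g,p)\mapsto f(g)z_p\in F_{gp}$ is continuous.
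\end{prop}

\begin{proof}
By (F2), the values of these sections are total in each $F_g$. Two sections of the same level have the continuous inner product $\AB{y_g,\AB{x,x'}y'_g}$. Suppose $\norm{w_nx-\sum_ix^i\odot z^i}<\ve$ for a finite sum with $z^i\in E_{q_n}$. Then $x\odot y_g$ differs by at most $\ve\sup_g\norm{y_g}$ from $\sum_ix^i\odot(z^iy_g)$, which is a sum of sections of level $n+1$. Thus sections of level $n$ are uniform limits of sums of sections of any higher level. Hence all inner products are continuous.

For the second assertion we may take $f(g)=x\odot y_g$ of level $n$. For $g$ outside the support of $y$ the map vanishes. On $U_n\times P$ the map $(g,p)\mapsto y_gz_p\in E_{a_ngp}$ is continuous. Near a given point it is therefore uniformly close to $y'_{gp}$, for a suitable continuous $y'$ with compact support in $U_n$. So $f(g)z_p$ is uniformly close there to the section $x\odot y'$ of level $n$, evaluated at $gp$.
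\end{proof}

Let $\rho$ be a right Haar measure on $G$. We define $E$ as the completion of the module $C_c(F)$ of compactly supported continuous sections for the inner product
\[
\AB{f,f'}:=\int_G\AB{f(g),f'(g)}\,d\rho(g).
\]
Note that $\norm f\le\rho(\operatorname{supp}f)^{1/2}\sup_g\norm{f(g)}$.

\begin{lem}\label{denselem}
The module $E$ is full. A subspace $D\subset C_c(F)$ is dense in $E$ if it is invariant under multiplication by $C_c(G)$ and its values are dense in each $F_g$.
\end{lem}

\begin{proof}
If $\vp\in C_c(G)$ runs through probability densities that concentrate at $g$, then $\AB{f,\vp f'}\to\AB{f(g),f'(g)}$. So $E$ is full as soon as one $F_g$ is. For $g\in U_0$, the module $F_g$ contains $X_0\odot E_{a_0g}$, which is full because both factors are full and the left action is nondegenerate.

Let $f\in C_c(F)$ and $\ve>0$, and fix a relatively compact open set $K\supset\operatorname{supp}f$. Cover $\operatorname{supp}f$ by finitely many open sets $O_i\subset K$ on which $\norm{f(g)-d_i(g)}<\ve$ for some $d_i\in D$. Choose $\vp_i\ge0$ in $C_c(O_i)$ with $\sum\vp_i\le1$, and with equality on $\operatorname{supp}f$. Then $\norm{f-\sum\vp_id_i}\le\ve\rho(K)^{1/2}$.
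\end{proof}

For $f\in C_c(F)$ and $y_p\in E_p$ we use \eqref{fib} to put
\begin{equation}\label{dil}
(fy_p)(g):=f(gp^{-1})\,y_p\in F_g.
\end{equation}
By Proposition \ref{fieldprop}, $fy_p\in C_c(F)$.

\begin{prop}\label{dilprop}
The maps $v_p\colon f\odot y_p\mapsto fy_p$ form a continuous left dilation of $E^\odot$ to $E$.
\end{prop}

\begin{proof}
By right invariance of $\rho$,
\[
\AB{fy_p,f'y'_p}=\int_G\bigl\langle y_p,\AB{f(gp^{-1}),f'(gp^{-1})}y'_p\bigr\rangle\,d\rho(g)=\AB{y_p,\AB{f,f'}y'_p}.
\]
So $v_p$ is an isometry. The span of the sections $fy_p$ is invariant under $C_c(G)$, and it is fibrewise dense because \eqref{fib} is unitary. By Lemma \ref{denselem}, $v_p$ is surjective. Associativity holds pointwise, since $gq^{-1}p^{-1}=g(pq)^{-1}$. Clearly $v_e$ is canonical.

Let $y$ be a continuous section, $f\in C_c(F)$ and $p_0\in P$. By Proposition \ref{fieldprop} the function
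\[
(g,p)\longmapsto\norm{f(gp^{-1})y_p-f(gp_0^{-1})y_{p_0}}
\]
is continuous on $G\times P$, and it vanishes for $p=p_0$. For $p$ near $p_0$ it is supported, as a function of $g$, in a fixed compact set. Hence it tends to $0$ uniformly in $g$ as $p\to p_0$, and so $fy_p\to fy_{p_0}$ in $E$. Since $\norm{y_p}$ is locally bounded, the same follows for all $f\in E$.
\end{proof}

Together with Proposition \ref{contprop}, this proves the existence theorem.

\begin{thm}\label{exthm}
Suppose $P$ has a cofinal sequence, and let $\cB$ be any $C^*$--algebra. Then each full continuous product system over $P$ of correspondences over $\cB$ is isomorphic, as a continuous product system, to that of a strictly continuous $E_0$--semigroup on $\sB^a(E)$ for a full Hilbert $\cB$--module $E$.
\end{thm}

\begin{rem}
If $\cB$ is unital, then a finite multiple $E^k$ has a unit vector \cite{Ske09a}, and $E^k$ is again a continuous left dilation. For $P=\R_+$ and unital $\cB$, fullness is automatic by \cite[Lemma 3.2]{Ske07}. So the main theorem of \cite{Ske07} is a special case.

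Countability is preserved, too. Suppose $\cB$ is $\sigma$--unital, $G$ is second countable, and the values of countably many continuous sections generate each $E_p$ as a Hilbert module. Then we may take $X_0=\cB$, and all $X_n$ are countable sums. Countably many sections of $F$ then generate each $F_g$, and Lemma \ref{denselem} shows that $E$ is countably generated.
\end{rem}

\section{Necessity of the hypothesis}\label{nec}

There are two ways to have no cofinal sequence: $P$ is not Ore, or $P$ is Ore but too large. They need different counterexamples.

For the first we use two Hilbert modules without isomorphic multiples. Let $c=C(\N\cup\{\infty\})$ be the algebra of convergent sequences. The following module is a variant of Li's module without frames \cite{Li10}.

\begin{lem}\label{Mlem}
There is a full Hilbert $c$--module $M$ that admits no isometry into $H\otimes c$, for any Hilbert space $H$.
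\end{lem}

\begin{proof}
Let $K$ be the Hilbert space with an orthonormal basis $(e_w)$ indexed by the finite words in $0$ and $1$. For $\omega\in\{0,1\}^\N$ let $\omega|n$ be its initial word of length $n$, and put $m_\omega:=(e_{\omega|n})_n\in\ell^\infty(\N,K)$. The sequence $\AB{m_\omega,m_{\omega'}}$ is eventually equal to $\delta_{\omega,\omega'}$. So the closed $c$--submodule $M$ generated by the $m_\omega$ is a Hilbert $c$--module. It is full, since $\AB{m_\omega,m_\omega}=1$.

The elements of $H\otimes c$ are the convergent sequences in $H$. If $j\colon M\to H\otimes c$ is an isometry, then $(jm_\omega)(n)$ depends only on $\omega|n$. These countably many vectors span a separable closed subspace. It contains the limits $(jm_\omega)(\infty)$, which form an uncountable orthonormal set. This is impossible.
\end{proof}

\begin{prop}\label{nonOre}
If $P$ is not Ore, then some full embedded continuous product system over $P$, of correspondences over a commutative $C^*$--algebra, has no left dilation.
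\end{prop}

\begin{proof}
We shall arrange that a fibre of any left dilation is a multiple of $M_1:=M$ when computed from one element of $P$, and a multiple of $M_2:=c$ when computed from another.

\emph{Step 1: two monotone functions.} Let $Pp_1\cap Pp_2=\emptyset$ and put $V_i:=(\Omega p_i)^{-1}$. These open sets are disjoint, and $gp\in V_i$ with $p\in P$ implies $g\in V_i$. They do not meet $P$, for otherwise $e\in V_i$, and so $Pp_i=P$. Choose $g_i\in V_i$, $g_0\in\Omega$, and a compact neighbourhood $N$ of $e$ with $Ng_i\subset V_i$ and $Ng_0\subset P$. With a right Haar measure $\rho$ on $G$, put
\[
\vp_i(g):=\frac{\rho(Ng\cap V_i)}{\rho(N)}=\frac{\rho\{\tau\in N\colon\tau g\in V_i\}}{\rho(N)}.
\]
The $\vp_i$ are continuous, because translation is continuous in $L^1(\rho)$. They satisfy
\[
\vp_1+\vp_2\le1,\qquad\vp_i(gp)\le\vp_i(g)\quad(p\in P),\qquad\vp_i(g_i)=1,\qquad\vp_i(g_0)=0.
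\]
The set $W:=\{\vp_1<1\}\cap\{\vp_2<1\}$ is open, $WP\subset W$, and $g_0\in W$. If $g\notin W$, then one of the $\vp_i(g)$ is $1$, and therefore $\vp_i(gp^{-1})=\vp_i(g)$ for both $i$ and all $p\in P$.

\emph{Step 2: the modules.} Put $\cM:=\bigoplus_{i=1,2}L^2[0,1]\otimes M_i$. Let $Q(g)$ be the projection on $\cM$ that multiplies the $i$th summand by the indicator function of $[0,\vp_i(g)]$. Then $Q$ is strongly continuous and $Q(gp)\le Q(g)$. Put $Q_p(g):=Q(gp^{-1})-Q(g)$ and
\[
L_p:=\bigl\{\xi\in C_0(G,\cM)\colon\xi(g)=Q_p(g)\xi(g)\text{ for all }g\bigr\}.
\]
We regard $C_0$--functions on an open subset of $G$ as functions on $G$. By Step 1, $Q_p$ vanishes off $W$. So $L_p\subset C_0(W,\cM)$ is a Hilbert module over $J:=C_0(W,c)$. For functions on $G$ write $(R_p\xi)(g):=\xi(gp^{-1})$, so that $R_qR_p=R_{pq}$. Put $J_p:=R_pJ=C_0(Wp,c)\subset J$. From $Q_{pq}(g)=Q_p(gq^{-1})+Q_q(g)$ we obtain the orthogonal decomposition
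\begin{equation}\label{sum}
L_{pq}=R_qL_p\oplus L_q.
\end{equation}

\emph{Step 3: the product system.} Put $\cB:=\C\oplus J$ and
\[
E_p:=\C\oplus L_p\oplus J_p\ \subset\ \widehat E:=\C\oplus C_0(W,\cM)\oplus J.
\]
These are Hilbert $\cB$--modules for
\[
(\lambda,\xi,f)(\beta,h):=(\lambda\beta,\xi h,fh),\qquad
\bigl\langle(\lambda,\xi,f),(\lambda',\xi',f')\bigr\rangle:=\bigl(\bar\lambda\lambda',\AB{\xi,\xi'}+f^*f'\bigr),
\]
and $E_e=\cB$. For $(\lambda,\xi,f)\in E_p$ and $(\mu,\eta,k)\in E_q$ define
\begin{equation}\label{tri}
(\lambda,\xi,f)(\mu,\eta,k):=\bigl(\lambda\mu,\ \lambda\eta+(R_q\xi)k,\ (R_qf)k\bigr)\in E_{pq}.
\end{equation}
This is the product of upper triangular $2\times2$--matrices after applying $R_q$ to the first factor, so it is associative. For $q=e$ it is the right action. For $p=e$ it defines the left action $(\beta,h)(\mu,\eta,k)=(\beta\mu,\beta\eta,(R_qh)k)$.

By the orthogonality in \eqref{sum}, the inner product of two products \eqref{tri} is
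\[
\Bigl(\overline{\lambda\mu}\,\lambda'\mu',\ \bar\lambda\lambda'\AB{\eta,\eta'}+k^*R_q\bigl(\AB{\xi,\xi'}+f^*f'\bigr)k'\Bigr),
\]
which is the inner product of $E_p\odot E_q$. The products are total in $E_{pq}$, by \eqref{sum} and because $L_pJ$ and $J_pJ$ are total in $L_p$ and $J_p$. So $E^\odot$ is a product system.

The functions $p\mapsto(\lambda,Q_p\xi,R_pf)$, with $\xi\in C_0(G,\cM)$ and $f\in J$, are continuous into $\widehat E$ and pass through all points of all $E_p$. The right-hand side of \eqref{tri} is jointly continuous in $q$ and in the two factors. So $E^\odot$ is an embedded continuous product system.

To see that $E_p$ is full, let $g\in W$. If $g\in Wp$, then the fibre of $J_p$ at $g$ is $c$. Otherwise $\vp_i(gp^{-1})=1>\vp_i(g)$ for some $i$, and the fibre $Q_p(g)\cM$ of $L_p$ is full over $c$. So the range ideal of $E_p$ vanishes at no point of the spectrum of $\cB$.

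\emph{Step 4: the obstruction.} Suppose $E$ is a left dilation. Let $F$ be the Hilbert $c$--module induced from $E$ by the surjection $(\beta,h)\mapsto h(g_0)$. It is full, so $F\ne0$. Let $H$ be the Hilbert space induced from $E$ by the character $\chi(\beta,h):=\beta$.

Put $r_i:=g_i^{-1}g_0\in P$. Since $g_0r_i^{-1}=g_i\notin W$, the fibre of $J_{r_i}$ at $g_0$ is $0$. So the fibre of $E_{r_i}$ at $g_0$ is $(Q(g_i)-Q(g_0))\cM=L^2[0,1]\otimes M_i$, and $\cB$ acts on it from the left through $\chi$. From $E\cong E\odot E_{r_i}$ we get
\[
H\otimes L^2[0,1]\otimes M\ \cong\ F\ \cong\ H\otimes L^2[0,1]\otimes c.
\]
As $F\ne0$, also $H\ne0$. This contradicts Lemma \ref{Mlem}.
\end{proof}

The second counterexample adapts Henkin's inverse system of surjections with empty limit \cite{Hen50}. We have to exclude compatible probability measures, not only compatible points.

\begin{prop}\label{large}
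The conclusion of Proposition \ref{nonOre} also holds if $P$ is Ore and has no cofinal sequence.
\end{prop}

\begin{proof}
Let $G_0$ be an open $\sigma$--compact subgroup of $G$. The group $G$ acts from the right on the discrete set $Z$ of cosets $G_0g$, and the maps $g\mapsto zg$ are locally constant. Let $S$ be the set of all tuples $s=(z_0,\dots,z_n;z)$ in $Z$, with $n\in\N_0$, such that
\[
z\in z_nP\qquad\text{and}\qquad z\notin z_kP\quad\text{for }k<n.
\]
We call $(z_0,\dots,z_n)$ the \hl{word} and $z$ the \hl{position} of $s$. For $p\in P$ put $sp:=(z_0,\dots,z_m;zp)$, where $m$ is the least index with $zp\in z_mP$. This is a right action of $P$, and $p\mapsto sp$ is locally constant.

Each $p$ acts surjectively. Indeed, $z':=zp^{-1}$ lies in no $z_kP$ with $k<n$. If $z'\in z_nP$, then $s=(z_0,\dots,z_n;z')p$. Otherwise $s=(z_0,\dots,z_n,z';z')p$.

Put $\cB:=c_0(S)$ and $\widehat E:=c_0(S,\ell^2(S))$, and let $1_s\in\cB$ be the indicator function of $s$. Let $\ve_s^p\in\widehat E$ be the function whose value at $sp$ is the basis vector with index $s$, and which vanishes elsewhere. Let $E_p$ be the closed span of the $\ve_s^p$, $s\in S$. The rules
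\[
f\ve^p_s=f(s)\ve_s^p,\qquad\ve_s^pf=f(sp)\ve_s^p,\qquad\AB{\ve_s^p,\ve_t^p}=\delta_{s,t}1_{sp},\qquad\ve_s^p\ve_t^q=\delta_{sp,t}\,\ve_s^{pq}
\]
define a product system, with $\ve_s^e$ identified with $1_s$. It is full because $p$ acts surjectively. The sections $p\mapsto\ve^p_s$ and their products are locally constant in $\widehat E$. So it is an embedded continuous product system.

Suppose $E$ is a left dilation. The Hilbert spaces $H_s:=E1_s$ are nonzero, and $v_p$ gives orthogonal decompositions
\[
H_s=\bigoplus_{t\colon tp=s}H_t\ve_t^p.
\]
Fix $s:=(G_0;G_0)$ and a unit vector in $H_s$. Let $\mu_p(t)$ be the squared norm of its component in $H_t\ve^p_t$. Then $\mu_p$ is a probability distribution on $\{t\colon tp=s\}$. By associativity,
\[
\mu_p(t)=\sum_{r\colon rq=t}\mu_{qp}(r).
\]
For a word $w$, let $m_p(w)$ be the $\mu_p$--probability that the word of $t$ begins with $w$. The word of $rq$ is an initial part of the word of $r$. Hence $m_{qp}(w)\ge m_p(w)$.

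Put $m(w):=\sup_pm_p(w)$. Since $P$ is Ore, finitely many of these suprema can be approached with the same $p$. So $\sum_wm(w)\le1$ when $w$ runs through the words of a fixed length. Thus only countably many words have $m(w)>0$. Let $C\subset G$ be the union of the cosets that occur in these words. It is $\sigma$--compact.

For $p\in P$ choose $t$ with $\mu_p(t)>0$. Its word $(z_0,\dots,z_n)$ is one of those countably many, and its position $G_0p^{-1}$ lies in $z_nP$. So $p^{-1}\in CP$. By Lemma \ref{coflem}, $P$ has a cofinal sequence, which is a contradiction.
\end{proof}

Our main result is now complete.

\begin{thm}\label{main}
For a submonoid $P$ with nonempty interior of a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item $P$ has a cofinal sequence.
\item Every full continuous product system over $P$, of correspondences over any $C^*$--algebra, is the continuous product system of a strictly continuous $E_0$--semigroup.
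\item Every full embedded continuous product system over $P$, of correspondences over a commutative $C^*$--algebra, has a left dilation, continuous or not.
\end{enumerate}
If $G$ is $\sigma$--compact, then these conditions hold if and only if $P$ is Ore.
\end{thm}

\begin{proof}
$1\Rightarrow2$ is Theorem \ref{exthm}, and $2\Rightarrow3$ was explained in Section \ref{alg}. Propositions \ref{nonOre} and \ref{large} give $3\Rightarrow1$. The last sentence follows from Lemma \ref{coflem}.
\end{proof}

\section{Product systems of separable Hilbert spaces}\label{hilb}

In \cite{Sun24}, $G$ is second countable and $P$ is a Borel subsemigroup with nonempty interior. A \hl{measurable product system} is a measurable field of nonzero separable Hilbert spaces $E_p$ with associative unitary products, such that $\AB{z_{pq},x_py_q}$ is Borel in $(p,q)$ for all measurable sections $x,y,z$. Let us call a left dilation to a separable Hilbert space $H$ \hl{measurable} if $\AB{h',hy_p}$ is Borel in $p$ for all $h,h'\in H$ and all measurable sections $y$. After reversing all products, this is a measurable essential representation in the sense of \cite{Sun24}. The system is then \emph{concrete}, that is, it comes from a weakly measurable $E_0$--semigroup on $\sB(H)$.

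The semigroups in the three cases of Sundar's theorem are all Ore, so the following contains them.

\begin{thm}\label{measthm}
Let $P$ be an Ore Borel subsemigroup with nonempty interior of a second countable locally compact group. Then every measurable product system over $P$ has a measurable left dilation.
\end{thm}

\begin{proof}
Lemma \ref{coflem} and the construction of the $F_g$ do not use that $e\in P$. Take a cofinal sequence, put $X_n:=\C$, and let $w_n$ be given by a unit vector $\zeta_n\in E_{q_n}$. Choose a fibrewise total sequence $(y^k)$ of measurable sections of $E^\odot$. Consider the countably many sections of $(F_g)$ that are equal to $y^k_{a_ng}\in F^n_g$ on $U_n$ and to $0$ elsewhere. They are fibrewise total. For $n\le m$ their inner products on $U_n$ are the Borel functions $\AB{\zeta_{m-1}\cdots\zeta_ny^k_{a_ng},y^l_{a_mg}}$. So they generate a measurable field, and $H:=\int^\oplus_GF_g\,d\rho(g)$ is separable and nonzero.

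For measurable sections $f,f'$ of this field and $y$ of $E^\odot$, the function $(g,p)\mapsto\AB{f'(gp),f(g)y_p}$ is Borel. For the generating sections this follows from the measurability of the product. In general it follows by expansion in measurable orthonormal bases. Hence, for fixed $p$, the unitaries $F_{gp^{-1}}\otimes E_p\to F_g$ of \eqref{fib} form a measurable field. By right invariance of $\rho$, formula \eqref{dil} defines unitaries $H\otimes E_p\to H$, and they iterate associatively. Measurability in $p$ follows from Fubini's theorem.
\end{proof}

For separable Hilbert spaces the Ore condition is no longer necessary, but the existence theorem still fails for very simple submonoids of groups. The \hl{right-angled Artin monoid} $P_\Gamma$ of a graph $\Gamma$ is generated by the vertices, subject to $ab=ba$ for adjacent $a$ and $b$. It embeds in a group \cite{CL02}, and it is isomorphic to its opposite. We use the following case of a theorem of Fowler and Sims \cite{FS02}. If $\Gamma$ has no triangles, then any choice of a Hilbert space $E_a$ for each vertex, and of one unitary $E_a\otimes E_b\to E_b\otimes E_a$ for each edge, is realized by a product system over $P_\Gamma$. We write $a(x)$ for the element $x$ of $E_a$.

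\begin{thm}\label{raam}
Let $\Gamma$ be a countable graph. All product systems of nonzero separable Hilbert spaces over $P_\Gamma$ have left dilations if and only if $\Gamma$ is a disjoint union of complete graphs.
\end{thm}

\begin{proof}
If $\Gamma$ is such a union, then $P_\Gamma$ is a free product of countable free abelian monoids. By Theorem \ref{measthm}, the restriction of a product system to each factor has a left dilation. After amplification, all of these act on the same Hilbert space $H$. Let $p=p_1\cdots p_k$ be reduced, so that consecutive $p_j\ne e$ lie in different factors. Then $h(y_{p_1}\cdots y_{p_k}):=(\cdots(hy_{p_1})\cdots)y_{p_k}$ defines a unitary $H\otimes E_p\to H$. In a product of two reduced words at most the two adjacent syllables merge. So associativity follows from associativity in each factor.

If $\Gamma$ is not such a union, then it has distinct nonadjacent vertices $a_0,a_1$ with a common neighbour $b$. Sending all other vertices to $e$ is a retraction of $P_\Gamma$ onto the monoid of the path $a_0,b,a_1$. Product systems can be pulled back along it, and left dilations can be restricted. So it suffices to find a counterexample for this path.

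Let $A$ be the disjoint union of countably infinite sets $A_k$, $k\in\N_0$. Put $E_b:=\ell^2\{0,1\}$ and $E_{a_0}=E_{a_1}:=\ell^2(A)$. For $i=0,1$ choose a bijection $\sigma_i\colon A\times\{0,1\}\to\{0,1\}\times A$ that maps
\begin{align*}
A_0\times\{i\}&\quad\text{onto}\quad\{0,1\}\times A_0,\\
A_0\times\{1-i\}&\quad\text{onto}\quad\{0,1\}\times A_1,\\
A_k\times\{0,1\}&\quad\text{onto}\quad\{0,1\}\times A_{k+1}\qquad(k\ge1).
\end{align*}
On basis vectors we prescribe $a_i(\alpha)b(\beta)=b(\beta')a_i(\alpha')$, where $(\beta',\alpha')=\sigma_i(\alpha,\beta)$.

Suppose $H$ is a left dilation. Let $T^i_n$ be the projection onto the closed span of the subspaces $Ha_i(\alpha)$ with $\alpha\in\bigcup_{k\ge n}A_k$. Then $T_n^i\to0$ strongly. Let $\Pi_n(\beta)$ be the projection onto the closed span of $Hb(\beta)E_{b^{n-1}}$. Then $\Pi_n(0)+\Pi_n(1)=\id$. Since $HE_{a_i}$ is total in $H$, the range of $\Pi_n(1-i)$ is spanned by the vectors
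\[
h\,a_i(\alpha)\,b(1-i)\,b(\beta_2)\cdots b(\beta_n).
\]
Move $a_i(\alpha)$ to the right end. After the first step its label lies in some $A_k$ with $k\ge1$, and every further step raises $k$ by one. Therefore $\Pi_n(1-i)\le T_n^i$. It follows that $\id\le T_n^0+T_n^1$ for all $n$, so $H=0$. This is a contradiction.
\end{proof}

Infinite dimension is not the only source of trouble.

\begin{ex}\label{findim}
Let $P$ be the direct product of the free monoids on $\{a_1,a_2\}$ and on $\{b_1,b_2\}$, so that $\Gamma$ is a square. Attach $\C^2$ to each generator, and prescribe
\[
a_i(x)b_j(y)=b_j(x)a_i(u_{ij}y),
\]
where $u_{11}=u$ is a nonscalar unitary and the other three $u_{ij}$ are the identity. Suppose $H$ is a left dilation. Each generator $s$ defines a faithful representation $\pi_s(t):=v_s(\id\otimes t)v_s^*$ of $M_2$ on $H$. Applying both sides to the total set of vectors $ha_i(x)b_j(y)$, we find $\pi_{b_j}(t)=\pi_{a_i}(u_{ij}tu_{ij}^*)$. Going around the square gives
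\[
\pi_{a_1}(utu^*)=\pi_{b_1}(t)=\pi_{a_2}(t)=\pi_{b_2}(t)=\pi_{a_1}(t)
\]
for all $t$, so $u$ is scalar. Hence this product system of finite-dimensional Hilbert spaces comes from no $E_0$--semigroup.
\end{ex}

\section{Concluding remarks}

Among the monoids considered here, no hypothesis of Theorem \ref{exthm} can be removed. Fullness is forced on the product system of any $E_0$--semigroup on a full module, and the cofinal sequence is forced by Theorem \ref{main}. The Ore condition alone is not enough in large groups: the free abelian monoid on uncountably many generators has no cofinal sequence. It is also worth noting that the obstruction is never one of continuity. If all full continuous product systems over $P$ have left dilations at all, then they have continuous ones.

The answer does change if one admits only countably generated correspondences. The module $M$ in Proposition \ref{nonOre} is not countably generated. Something of the kind is unavoidable, since free monoids are not Ore and yet satisfy the existence theorem for separable Hilbert spaces. On the other hand, Theorem \ref{raam} and Example \ref{findim} show that embeddability in a group is far from sufficient there. For separable Hilbert spaces we have settled the Ore semigroups in second countable groups and the countable right-angled Artin monoids. We have not determined the exact class of semigroups in that restricted setting, and we have not treated von Neumann correspondences.

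\end{document}
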